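\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,fullpage,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\one}{\mathds{1}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Which fairness guarantees are free in multi-class classification?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Under demographic parity, any estimator of the class probabilities can be post-processed with $N$ observations so that its unfairness is of order $N^{-1/2}$, with no loss in the rate of the excess risk. We study which other notions of fairness behave in this way. To every classification problem with finitely many linear fairness constraints, and any numbers of classes and groups, we attach a rational exponent $\theta\in[0,1]$. From an estimator with $L_1$ error $\delta$, one procedure achieves unfairness $\varepsilon+O(N^{-1/2})$ and excess risk $O(\delta(\varepsilon+\delta)^{\theta-1}+N^{-1/2})$. When $\theta<1$, no procedure improves the first term. Demographic parity and parity of true positive rates have $\theta=1$. Equalized odds has $\theta=1$ with two classes and $\theta=0$ with three or more. In the latter case, unfairness $\gamma$ in a model of dimension $d$ requires of order $d/\gamma^2$ observations, even for a constant excess risk. For parity constraints on confusion matrices, we show that $\theta>0$ at all base rates if and only if a rank condition holds. With two groups, the worst exponent of such a criterion is always $1$, $1/2$ or $0$.
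\end{abstract}

\section{Introduction}

A fair learning method makes two statistical errors. It violates the fairness constraint by some amount $\gamma$, and its risk exceeds that of the best fair classifier by some amount $\eta$. The second error necessarily grows with the complexity of the model. Since fairness is often a requirement to be certified, one would like the first error not to.

Two known results achieve this. For multi-class classification under \emph{Demographic Parity} (DP), Denis, Elie, Hebiri and Hu~\cite{DEHH} post-process an arbitrary estimator of the class probabilities. They obtain $\gamma=O(N^{-1/2})$ for every distribution, and an excess risk governed by the $L_1$ error of the estimator. For binary classification under \emph{Equalized Odds} (EO), Woodworth, Gunasekar, Ohannessian and Srebro~\cite{WGOS} show that $O(d/\eta^2+1/\gamma^2)$ observations suffice in VC dimension $d$. The conclusion of~\cite{DEHH} asks for an extension of the multi-class theory to equalized odds and to sensitive attributes with several values.

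We answer this question for all linear fairness criteria. For equalized odds the answer is negative: with three or more classes, no learner has guarantees of this form.

\subsection{Main contributions}

The relevant quantity is the largest gain in risk that a violation $t$ of the constraint can bring. Up to an additive term $t$, this gain is always of order $t^\theta$ for a rational $\theta\in[0,1]$, which we call the \emph{stability exponent}. Our results are as follows.

\begin{itemize}
\item \emph{Optimal post-processing.} For every criterion, we post-process any estimator into a classifier with unfairness at most $\varepsilon+O(N^{-1/2})$. If the estimator has $L_1$ error $\delta$, the excess risk is $O(\delta(\varepsilon+\delta)^{\theta-1}+N^{-1/2})$. We prove a matching lower bound for every problem with $\theta<1$ (Theorems~\ref{th:fair} and~\ref{th:post}).
\item \emph{A dichotomy.} If $\theta>0$, then $O(d/\eta^{2/\theta}+1/\gamma^2)$ observations suffice. If $\theta=0$, then every learner needs $\Omega(d/\gamma^2)$ observations, even for a fixed small $\eta$ and with unlimited unlabeled data (Theorem~\ref{th:sample}).
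\item \emph{The exponents of the standard criteria}, for all base rates and any number of groups (Theorem~\ref{th:standard}).
\item \emph{An algebraic characterization.} A parity criterion on confusion matrices has $\theta>0$ at all base rates exactly when it satisfies a rank condition, which we call nonsingularity (Theorem~\ref{th:algebra}). With $K$ classes, such a criterion contains at most $K+O(\log K)$ of the $K(K-1)$ independent constraints of equalized odds. The exact maximum involves the Radon--Hurwitz number (Corollary~\ref{co:RH}).
\end{itemize}

The table gives the resulting sample sizes for $\gamma\le\eta$. In its last three rows we prove that the term in $d$ is optimal.
\begin{center}
\begin{tabular}{lcl}
\hline
Criterion & $\theta$ & Sample size\\
\hline
DP, parity of true positive rates, EO with $K=2$ & $1$ & $d/\eta^2+1/\gamma^2$\\
Parity of true positive rates, $K\ge3$, two groups, worst loss & $1/2$ & $d/(\gamma+\eta^2)^2+1/\gamma^2$\\
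Some nonsingular criteria, three or more groups, worst loss & $1/3$ & $d/(\gamma+\eta^3)^2+1/\gamma^2$\\
EO with $K\ge3$, DP without the attribute at prediction time & $0$ & $d/\gamma^2$\\
\hline
\end{tabular}
\end{center}

\subsection{Related works}

Hardt, Price and Srebro~\cite{HPS} introduced equalized odds and the correction of a classifier by random relabeling. Our two-step learner is that of~\cite{WGOS}. Lemma~4 of that paper says, in our language, that binary EO with two groups has $\theta=1$. Putzel and Lee~\cite{PL} extend relabeling to several classes and find empirically that EO is the hardest constraint to satisfy. Post-processing for DP with several classes and groups is analyzed in~\cite{XYZ}.

General linear constraints are treated by reductions~\cite{ABDLW} and by plug-in methods~\cite{NRT,XZ,CHT,ZLF}. The fairness bounds in these works involve the complexity of the model or the error of the estimated probabilities. Xian and Zhao~\cite[Theorem~3.1]{XZ} also find a factor $1/\varepsilon$ in the excess risk of their method. They show that it is tight for that method under DP when the attribute is unavailable at prediction time.

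Minimax results are available for binary labels. Zeng, Cheng and Dobriban~\cite{ZCD} treat DP. Hou and Zhang~\cite{HZ} give distribution-free guarantees for several criteria, together with lower bounds. They show that, without access to the attribute, the Lagrange multiplier can be of order $1/\varepsilon$ and the excess risk can remain constant. This is the closest precedent for our lower bounds. We show that the obstruction also occurs when the attribute is observed, and we characterize the problems in which it occurs. Rates that depend on the criterion also arise, through a different mechanism, under malicious noise~\cite{BOSS}.

Two of our tools are classical: H\"older error bounds obtained from semialgebraic geometry~\cite{BCR}, and a hypercube argument of Assouad type~\cite{Tsy}.

\subsection{Outline of the paper}

Section~\ref{sec:pop} defines the stability exponent and computes it. Section~\ref{sec:stat} presents the procedures, their guarantees and the lower bounds. Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

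\section{Multi-class classification with linear fairness constraints}\label{sec:pop}

Let $X$ be a feature, $S\in[M]$ a sensitive attribute and $Y\in[K]$ a label, with $M,K\ge2$. The pair $Z=(S,Y)\in\cZ=[M]\times[K]$ has a fixed law $\pi$, with $\pi_z>0$ for all $z$. An \emph{instance} is a law $P$ of $(X,Z)$, on any feature space, such that $Z\sim\pi$.

At prediction time one observes $X$ and $O=o(Z)$. In the \emph{aware} setting $O=S$, and in the \emph{blind} setting $O$ is constant. A classifier is a Markov kernel $g(k\mid x,o)$ with values in $[K]$, and $\hat Y_g$ denotes its prediction. For a loss $\ell:\cZ\times[K]\to[0,1]$, the risk is $\cR_P(g)=\E\,\ell(Z,\hat Y_g)$. The main example is the misclassification loss $\one_{\{k\ne y\}}$. A classifier $T\circ g$ is \emph{derived} from $g$ if it relabels $\hat Y_g$ by a kernel $T(k'\mid k,o)$.

\subsection{Fairness criteria}

\begin{definition}[Linear criterion]
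A linear criterion is a map $\varphi:\cZ\times[K]\to\mathbb R^m$ such that $\sum_{z,k}\pi_z\varphi(z,k)=0$. The disparity of $g$, its unfairness, and the optimal $\varepsilon$-fair risk are
\[
D_P(g)=\E\,\varphi(Z,\hat Y_g),\qquad \cU_P(g)=\|D_P(g)\|_\infty,\qquad V_P(\varepsilon)=\inf\{\cR_P(g):\cU_P(g)\le\varepsilon\}.
\]
\end{definition}
The condition on $\varphi$ says that a uniform random guess is fair. The function $V_P:[0,\infty)\to[0,1]$ is convex and nonincreasing.

Let $\Gamma_s(y,k)=\Prob(\hat Y_g=k\mid Y=y,S=s)$ be the confusion matrix of group $s$. The standard criteria take for $D_P(g)$ all differences between groups of the law of $\hat Y_g$ (DP), of the diagonal of $\Gamma_s$ (parity of true positive rates, or TPR parity), or of the whole matrix $\Gamma_s$ (EO).

We call $(\pi,o,\ell,\varphi)$ a \emph{problem}. The positive constants $c,C,c_0,\dots$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the problem unless stated otherwise. They never depend on the instance.

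\subsection{Stability of the optimal fair risk}

Let $\omega(t)=\sup_P\{V_P(0)-V_P(t)\}$, where the supremum runs over all instances.

\begin{theo}\label{th:exp}
For every problem there is a rational $\theta\in[0,1]$, its stability exponent, such that $t+\omega(t)\asymp t^\theta$ on $(0,1]$. For $\varepsilon\in[0,1]$ and $t>0$, let
\[
\Psi_\varepsilon(t)=t\,(\varepsilon+t)^{\theta-1}.
\]
\begin{enumerate}
\item[(a)] If $\cU_P(g)\le\varepsilon+t$, then some classifier derived from $g$ has unfairness at most $\varepsilon$ and risk at most $\cR_P(g)+C\Psi_\varepsilon(t)$.
\item[(b)] If $\theta<1$ and $\varepsilon+t\le c_0$, then some instance $Q$ with feature space $[K]$ satisfies
$V_Q(\varepsilon+t/2)-V_Q(\varepsilon+t)\ge c_1\Psi_\varepsilon(t)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:standard}
For the misclassification loss, every $M\ge2$ and every $\pi$, we have:
\begin{enumerate}
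\item[(a)] $\theta=1$ for aware DP;
\item[(b)] $\theta=1$ for aware TPR parity, and hence for aware EO with $K=2$;
\item[(c)] $\theta=0$ for EO with $K\ge3$, whether aware or blind;
\item[(d)] $\theta=0$ for blind DP.
\end{enumerate}
\end{theo}

Part (c) has a simple explanation. Suppose that classes $1$ and $2$ have the same feature law in one group and slightly different laws in another. Then EO forces the classifier to be insensitive to that slight difference. This may rule out the feature that identifies class $3$.

\subsection{Characterization of the stable criteria}

Let $\cL$ be a linear space of $K\times K$ matrices. We say that $g$ satisfies \emph{$\cL$-parity} if, for every $A\in\cL$, the number $\ip{A}{\Gamma_s}=\sum_{y,k}A(y,k)\Gamma_s(y,k)$ does not depend on $s$. Since $\Gamma_s$ is stochastic, we may assume that the matrices of $\cL$ have zero row sums. The disparity lists the differences between groups over a finite spanning set of $\cL$. Another spanning set changes $\cU_P$ by bounded factors, so it gives the same $\theta$.

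\begin{definition}
Let $\cL_0$ be the space of matrices in $\cL$ whose column sums also vanish. We call $\cL$ nonsingular if every nonzero matrix of $\cL_0$ has rank $K-1$, and singular otherwise.
\end{definition}

Write $J=\bo\bo^\top/K$. Equal opportunity for a single class has $\cL_0=\{0\}$. TPR parity has $\cL=\{\mathrm{diag}(\nu)(I-J):\nu\in\mathbb R^K\}$ and $\cL_0=\mathbb R(I-J)$, so it is nonsingular. EO is singular exactly when $K\ge3$.

\begin{theo}\label{th:algebra}
Consider $\cL$-parity with $\cL\ne\{0\}$. In (i)--(iii) the setting is aware.
\begin{enumerate}
\item[(i)] If $\cL_0=\{0\}$ or $K=2$, then $\theta=1$ for all $\pi$ and $\ell$.
\item[(ii)] Let $K\ge3$, $\cL_0\neq\{0\}$ and $\cL$ be nonsingular. If $M=2$, the minimum of $\theta$ over $(\pi,\ell)$ is $1/2$. If $M\ge3$, then $\theta\ge1/3$ for all $(\pi,\ell)$, and $1/3$ is attained whenever $\cL=\cL_0$ and $2\le\dim\cL\le K-2$.
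\item[(iii)] If $\cL$ is singular, then $\theta=0$ for the misclassification loss and some $\pi$.
\item[(iv)] In the blind setting, $\theta=0$ for the misclassification loss and some $\pi$.
\end{enumerate}
\end{theo}

A third group can therefore lower the exponent. An example is $K=5$, with $\cL$ spanned by the identity and an antisymmetric isometry of $\bo^\perp$.

For $n=2^{4a+b}n'$ with $n'$ odd and $0\le b\le3$, the Radon--Hurwitz number is $\mathrm{RH}(n)=8a+2^b$. It is at most $2\log_2n+2$.

\begin{coro}\label{co:RH}
In the aware setting with the misclassification loss, $\cL$-parity has $\theta>0$ for every $\pi$ if and only if $\cL$ is nonsingular. The largest dimension of such a space is $K-1+\mathrm{RH}(K-1)$.
\end{coro}
When $K$ is even this dimension is $K$, and TPR parity attains it.

\section{Data-driven procedures}\label{sec:stat}

\subsection{Estimators}

The \emph{dimension} of a class $\cH$ of deterministic classifiers is the least $d\ge1$ that bounds the VC dimension of $\{\{h=k\}:h\in\cH\}$ for every $k$. We write $\mathrm{conv}(\cH)$ for the finite mixtures of $\cH$. We write $V_{P,\cH}(\varepsilon)$ for the optimal $\varepsilon$-fair risk over $\mathrm{conv}(\cH)$, with $\inf\emptyset=+\infty$.

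Fix $\varepsilon\in[0,1]$ and $\beta\in(0,1)$. Let $\mathcal D_n$ and $\mathcal D'_N$ be independent labeled samples of sizes $n$ and $N$. For a large constant $C_1$, set
\[
\Delta_n=C_1\sqrt{\frac{d+\log(4/\beta)}{n}},\qquad \Delta'_N=C_1\sqrt{\frac{\log(4/\beta)}{N}}.
\]
To \emph{fit} a family of classifiers at level $\varepsilon'$ means to minimize the empirical risk among its members with empirical unfairness at most $\varepsilon'$. If there is no such member, the uniform guess is returned. Empirical quantities are averaged over the randomization of the classifier.

\paragraph{Post-processing.} Let $p(x,o)$ be the conditional law of $Z$ given $(X,O)=(x,o)$. Let $\hat p$ be any $\mathbb R^{\cZ}$-valued estimator of $p$, fixed independently of $\mathcal D'_N$. Its error is $\|\hat p-p\|=\E\|\hat p(X,O)-p(X,O)\|_1$. Let $\cH(\hat p)$ be the class of rules
\[
(x,o)\mapsto\tau\Big(\arg\min_{k\in[K]}\ip{b_k}{\hat p(x,o)},\,o\Big),
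\]
where $b_1,\dots,b_K\in\mathbb R^{\cZ}$, $\tau$ is any deterministic relabeling, and ties go to the smallest index. The classifier $\hat g_{\rm post}$ fits $\mathrm{conv}(\cH(\hat p))$ on $\mathcal D'_N$ at level $\varepsilon+\Delta'_N$. It uses neither $\theta$ nor the error of $\hat p$.

\paragraph{Two-step learner.} Given $\cH$ of dimension $d$, let $\tilde g$ fit $\mathrm{conv}(\cH)$ on $\mathcal D_n$ at level $\varepsilon+\Delta_n$. Then let $\hat g_{\cH}$ fit the classifiers derived from $\tilde g$ on $\mathcal D'_N$ at level $\varepsilon+\Delta'_N$.

\begin{rem}
We treat $\pi$, and hence $\varphi$, as known. In all the examples $\varphi$ is a smooth function of $\pi$. Replacing $\pi$ by empirical frequencies then only changes the constants in the upper bounds.
\end{rem}

\subsection{Statistical guarantees}

\subsubsection{Universal fairness guarantee}

\begin{theo}\label{th:fair}
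For every problem, every instance, every $\hat p$ and every $\cH$, each of $\hat g_{\rm post}$ and $\hat g_\cH$ has unfairness at most $\varepsilon+2\Delta'_N$ with probability at least $1-\beta$.
\end{theo}
A parametric fairness guarantee is thus always available. The exponent $\theta$ determines its cost in risk.

\subsubsection{Optimal excess risk of post-processing}

\begin{theo}\label{th:post}
Let $0<\delta\le1$.
\begin{enumerate}
\item[(a)] If $\|\hat p-p\|\le\delta$, then with probability at least $1-\beta$,
\[
\cR_P(\hat g_{\rm post})-V_P(\varepsilon)\le C\,\delta(\varepsilon+\delta)^{\theta-1}+2\Delta'_N .
\]
If the procedure is run with $\varepsilon+C\delta$ in place of $\varepsilon$, its unfairness is at most $\varepsilon+C\delta+2\Delta'_N$ and its risk is at most $V_P(\varepsilon)+C\delta+2\Delta'_N$, with the same probability.
\item[(b)] Let $\theta<1$ and $\varepsilon+\delta\le c$. For every $N$ there are a law $\mu$ of $(X,O)$ and a function $\hat p$ with the following property. Let $\hat g$ be any procedure that knows $\mu$ and $\hat p$ and receives $N$ labeled observations. Then there is an instance $P$ with $(X,O)\sim\mu$ and $\|\hat p-p\|\le\delta$ such that, with probability at least $3/4$,
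\[
\cU_P(\hat g)>\varepsilon+c\delta\qquad\text{or}\qquad \cR_P(\hat g)-V_P(\varepsilon)\ge c\,\delta(\varepsilon+\delta)^{\theta-1}.
\]
\end{enumerate}
\end{theo}

When $\theta=1$, the excess risk is of order $\delta+N^{-1/2}$, as in~\cite{DEHH}. When $\theta<1$, a sharp transition occurs once the tolerated violation $\gamma\geq 2\Delta'_N$ is of the order of $\delta$. For $\gamma\ge C\delta$ the excess risk is $O(\delta)$. For $\gamma\le c\delta$ its optimal order is $\delta(\varepsilon+\delta)^{\theta-1}$. For multi-class EO this order is $\min(1,\delta/\varepsilon)$.

\subsubsection{Sample complexity and rates of convergence}

Let $n^*(d,\gamma,\eta)$ be the least sample size with the following property. For every class $\cH$ of dimension at most $d$, some learner achieves, on every instance and with probability at least $3/4$,
\[
\cU_P(\hat g)\le\gamma\qquad\text{and}\qquad\cR_P(\hat g)\le V_{P,\cH}(0)+\eta .
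\]
The learner may output any randomized classifier. We set $\eta^{1/\theta}=0$ when $\theta=0$.

\begin{theo}\label{th:sample}
\begin{enumerate}
\item[(a)] With probability at least $1-\beta$, we have $\cR_P(\hat g_\cH)\le V_{P,\cH}(\varepsilon)+C\Psi_\varepsilon(\Delta_n)+2\Delta'_N$. Moreover, for $0<\gamma\le\eta\le1$,
\[
n^*(d,\gamma,\eta)\le \frac{C\,d}{(\gamma+\eta^{1/\theta})^2}+\frac{C}{\gamma^2}.
\]
\item[(b)] Consider any problem with $\theta=0$, or one of the problems with exponent $1/2$ or $1/3$ constructed for Theorem~\ref{th:algebra}(ii). If $d\ge C$ and $0<\gamma\le\eta\le c$, then
\[
n^*(d,\gamma,\eta)\ge \frac{c\,d}{(\gamma+\eta^{1/\theta})^2}.
\]
This holds even for learners that know the law of $(X,O)$.
\end{enumerate}
\end{theo}

For EO, the sample size therefore passes from $O(d/\eta^2+1/\gamma^2)$ with two classes to $\Theta(d/\gamma^2)$ with three.

Finally, consider the smoothness model used in~\cite{DEHH}. Let $X\in[0,1]^{d_X}$, and assume that each $p_z(\cdot,o)$ is $L$-Lipschitz on the support of $X$ given $O=o$. Write $\delta_n=n^{-1/(2+d_X)}$.

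\begin{coro}\label{co:lip}
In this model, with $n$ observations, $\varepsilon=0$, and constants that also depend on $L$ and $d_X$, each of the following holds with probability at least $3/4$.
\begin{enumerate}
\item[(a)] If $\theta>0$, some learner has unfairness $O(n^{-1/2})$ and excess risk $O(\delta_n^\theta)$.
\item[(b)] For every $\theta$, some learner has unfairness $O(\delta_n)$ and excess risk $O(\delta_n)$.
\item[(c)] If $\theta=0$ and $L$ and $n$ are large enough, every learner has, on some instance, unfairness greater than $c\delta_n$ or excess risk at least $c$.
\end{enumerate}
\end{coro}
For multi-class EO, the worst-case unfairness of a uniformly consistent learner thus suffers from the curse of dimensionality.

\section{Conclusion}\label{sec:conc}

One exponent decides whether fairness can be guaranteed independently of the complexity of the model, and it gives the cost of doing so by post-processing. The guarantees known for demographic parity extend to TPR parity with any numbers of classes and groups. They do not extend to equalized odds beyond two classes.

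The results are worst-case over instances, and we have not tracked how the constants depend on $K$, $M$ and $\pi$. For $0<\theta<1$, the post-processing rate is sharp for every problem, whereas the term in $d$ of the sample complexity is shown to be sharp only for the problems constructed here. Whether it is sharp for all such problems remains open.

\newpage
\begin{center}\Large\bf Appendix\end{center}
\appendix

Section~\ref{app:tech} states the published results that we use. Sections~\ref{app:pop} and~\ref{app:stat} prove the results of Sections~\ref{sec:pop} and~\ref{sec:stat}. The usual measurability conditions on classes of classifiers are assumed.

\section{Technical results}\label{app:tech}

\begin{lem}[Tarski--Seidenberg and Puiseux; see \cite{BCR}]\label{le:semi}
A function defined by a first-order formula in real polynomial inequalities is semialgebraic. A semialgebraic function $f:(0,1]\to(0,\infty)$ satisfies $f(t)\sim ct^\theta$ as $t\to0$, for some $c>0$ and some rational $\theta$.
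\end{lem}

\begin{lem}[\cite{ALP}]\label{le:ALP}
The largest dimension of a linear space of real $n\times n$ matrices whose nonzero members are all invertible is $\mathrm{RH}(n)$.
\end{lem}

\begin{lem}[see \cite{DL}]\label{le:VC}
Consider a class of sets of VC dimension at most $d$, where $d\ge1$. With probability at least $1-\beta$, the frequencies in an i.i.d.\ sample of size $n$ are uniformly within $C\sqrt{(d+\log(2/\beta))/n}$ of the probabilities. The constant $C$ is absolute.
\end{lem}

We also use two elementary inequalities, valid for $\varepsilon\le1$: $\Psi_\varepsilon(\lambda t)\le\lambda\Psi_\varepsilon(t)$ for $\lambda\ge1$, and $\min(t,1)\le2\Psi_\varepsilon(t)$.

\section{Proofs of Section~\ref{sec:pop}}\label{app:pop}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Let $\mathcal Q$ be the polytope of instances with feature space $[K]$. For $Q\in\mathcal Q$, $V_Q(t)$ is the value of a feasible and bounded linear program. It is therefore attained, and it is piecewise linear and continuous in $t\in[0,\infty)$.

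Given $P$ and $g$, let $Q_g\in\mathcal Q$ be the law of $(\hat Y_g,Z)$. A classifier $T$ has the same risk and disparity under $Q_g$ as $T\circ g$ has under $P$. If $\cU_P(g)\le t$, it follows that $V_P(0)\le V_{Q_g}(0)$ and $V_{Q_g}(t)\le\cR_P(g)$. Hence the supremum defining $\omega$ may be restricted to $\mathcal Q$.

Let
\[
\psi(t)=\sup_{Q\in\mathcal Q}\{V_Q(t)-V_Q(2t)\}.
\]
Risk and disparity are bilinear in $(Q,T)$, so $\psi$ is semialgebraic. On $(0,1]$ we have $t\le t+\psi(t)\le2$. By Lemma~\ref{le:semi}, $t+\psi(t)\asymp t^\theta$ on $(0,1]$ for a rational $\theta\in[0,1]$.

Clearly $\omega(t)\ge\psi(t/2)$. Continuity of each $V_Q$ at $0$ gives $\omega(t)\le\sum_{i\ge1}\psi(2^{-i}t)$, which is $O(t^\theta)$ if $\theta>0$ and $t\le1$. If $\theta=0$ or $t>1$, then $\omega(t)\le1\le t^\theta$. This proves the first claim, and also that $\omega(t)\le Ct^\theta$ for all $t>0$.

(a) By convexity,
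\[
V_{Q_g}(\varepsilon)-\cR_P(g)\le V_{Q_g}(\varepsilon)-V_{Q_g}(\varepsilon+t)\le\frac{t}{\varepsilon+t}\,\omega(\varepsilon+t)\le C\Psi_\varepsilon(t).
\]
Take $T$ attaining $V_{Q_g}(\varepsilon)$.

(b) Let $\tau=\varepsilon+t$. If $\theta<1$ and $\tau$ is small, some $Q\in\mathcal Q$ has $V_Q(\tau)-V_Q(2\tau)\ge c\tau^\theta$. By convexity, $V_Q(\tau-t/2)-V_Q(\tau)\ge\frac{t}{2\tau}c\tau^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:standard}]
(a) Let $\cU_P(g)\le t$. The law of $\hat Y_g$ in group $s$ is within total variation distance $Kt/2$ of its law in group $1$. Relabel each group by a maximal coupling of these two laws. The result is exactly fair, and the prediction changes with probability at most $Kt/2$. Thus $\omega(t)\le Kt/2$.

(b) Let $\cU_P(g)\le t$. Let $a_s$ be the diagonal of $\Gamma_s$, so that the accuracy is $\sum_{s,y}\pi_{s,y}a_s(y)$. Put $A_s=\|a_s\|_1$ and $A=\min_sA_s$.

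If $A\le1$, choose a probability vector $q$ that dominates the vector $a_s$ with the smallest sum. Drawing the prediction from $q$ is exactly fair and loses at most $t$ in accuracy.

If $A>1$, let $\bar a$ be the coordinatewise maximum of the $a_s$, and set
\[
\lambda=\frac1{1+\|\bar a\|_1-A}\in[1-Kt,1],\qquad \lambda_s=\lambda\,\frac{A-1}{A_s-1}\le\lambda .
\]
The vector $\lambda\bar a-\lambda_sa_s$ is nonnegative. Its sum is $[1+\lambda(A-1)]-[\lambda_s+\lambda(A-1)]=1-\lambda_s$. In group $s$, follow $g$ with probability $\lambda_s$, and predict $k$ with probability $(\lambda\bar a-\lambda_sa_s)(k)$. Every group then has true positive rates $\lambda\bar a\ge a_s-Kt\bo$. Thus $\omega(t)\le Kt$.

(c) Let $X=1$ when $Y=3$ and $X=0$ otherwise, except that $\Prob(X=1\mid Y=1,S=1)=u\in(0,1)$. For any classifier, rows $1$ and $2$ of $\Gamma_2$ coincide. Under exact EO the same holds for $\Gamma_1$, which means that $u\,[g(\cdot\mid1,1)-g(\cdot\mid0,1)]=0$. All rows of the common confusion matrix are then equal, so the accuracy is at most $\max_y\Prob(Y=y)$.

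Now predict $3$ when $X=1$, and the most likely other class when $X=0$. This rule is blind and has unfairness $u$. Its accuracy is at least $\max_y\Prob(Y=y)+\min_y\Prob(Y=y)-u$. Hence $\omega(u)\ge\min_y\Prob(Y=y)-u$, and $\theta=0$.

(d) Let $y_0$ be a most likely class, let $j\ne y_0$, and let $c=\frac12\min_s\Prob(Y=j\mid S=s)$. Take $X\in\{0,1\}$, equal to $1$ only when $Y=j$, with $\Prob(X=1\mid S=s)=c+u\one_{\{s=1\}}$ and $0<u\le c$. An exactly fair blind classifier must ignore $X$, so its accuracy is at most $\Prob(Y=y_0)$. Predicting $j$ when $X=1$ and $y_0$ otherwise has unfairness $u$ and accuracy at least $\Prob(Y=y_0)+c$. Hence $\omega(u)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algebra}]
In this proof $\|\cdot\|$ is the Euclidean or Frobenius norm. Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto $\cL$ and $\cL_0$.

\paragraph{Lower bounds on $\theta$.} Let $\cU_P(g)\le t\le1$. Derived classifiers have confusion matrices $\Gamma_sT_s$, where the $T_s$ are arbitrary stochastic matrices. A \emph{move of size $u$} is a passage to a derived classifier that changes each $\Gamma_s$ by $O(u)$. It changes the risk and the unfairness by $O(u)$.

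\emph{Step 1. If $\Pi_0\Gamma_s$ does not depend on $s$ and the unfairness is at most $u$, then a move of size $u$ achieves exact fairness.}
The map $q\mapsto\Pi(\bo q^\top)$ from $\bo^\perp$ to $\cL$ has adjoint $A\mapsto A^\top\bo$, whose kernel is $\cL_0$. Its range is therefore $\cL\cap\cL_0^\perp$. So there are $q_s\perp\bo$ with $\Pi(\bo q_s^\top)=\Pi(\Gamma_1-\Gamma_s)$ and $\|q_s\|=O(u)$. Let $\mu=K\max_s\|q_s\|_\infty$. The matrices
\[
T_s=\frac{I+\mu J+\bo q_s^\top}{1+\mu}
\]
are stochastic, and $\Pi(\Gamma_sT_s)=\Pi(\Gamma_1+\mu J)/(1+\mu)$ does not depend on $s$.

This proves (i) when $\cL_0=\{0\}$. In the other cases, if a move of size $u$ equalizes the $\Pi_0\Gamma_s$, then exact fairness costs $O(u+t)$.

\emph{Step 2. Erasing.} Let $E_s=(I-J)\Gamma_s$ and $w_s=\|E_s\|$. The matrix $E_s$ has zero row and column sums, and $\Pi_0\Gamma_s=\Pi_0E_s$. For $\lambda\in[0,1]$, the choice $T_s=(1-\lambda)I+\lambda J\Gamma_s$ replaces $\Gamma_s$ by $\Gamma_s-\lambda E_s$. With $\lambda=1$, this is a move of size $w_s$ that makes $\Pi_0\Gamma_s$ zero.

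If $K=2$ and $\cL_0\ne\{0\}$, then $\Pi_0\Gamma_s=E_s=r_s(I-J)$, with scalars $r_s$ that are within $O(t)$ of each other. Shrink each $r_s$ to the point of $[\min_sr_s,\max_sr_s]$ nearest to $0$. This is a move of size $t$, which completes (i).

\emph{Step 3. Tilting.} Let $\cL$ be nonsingular. By compactness, $\|A^\top x\|\ge c\|A\|\|x\|$ for $A\in\cL_0$ and $x\perp\bo$. Suppose $w_s>0$ and $A\in\cL_0\setminus\{0\}$, and put $F=E_s^\top A/(K\|E_s^\top A\|)$. Then $J+F$ is stochastic, and
\[
\ip{A}{\Gamma_s(J+F)}=\ip{A}{E_sF}=\|A^\top E_s\|/K\ge c'w_s\|A\| .
\]
By separation, the compact convex set $\{\Pi_0(\Gamma_sT):T\text{ stochastic}\}$ contains the centered ball of radius $c'w_s$ in $\cL_0$. This also holds when $w_s=0$. Now replace $\Gamma_s$ by $(\Gamma_s+\mu\Gamma_sT)/(1+\mu)$. This is a move of size $\mu$, and it can turn $\Pi_0\Gamma_s$ into
\[
\frac{\Pi_0\Gamma_s+G}{1+\mu}\qquad\text{for any }G\in\cL_0\text{ with }\|G\|\le c'\mu w_s .
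\]

\emph{Step 4. Choice of the move.} Let $M=2$ and $w=\max(w_1,w_2)$. Erasing both groups is a move of size $w$. Alternatively, tilt both groups with $\mu=Ct/w$. Take $G=0$ in the group with the smaller $w_s$, and let $G$ cancel the discrepancy in the other group. Since $\min(w,t/w)\le\sqrt t$, we get $\theta\ge1/2$.

For general $M$, let $w=\min_sw_s$. One option is to tilt all groups with $\mu=Ct/w$ and $G_s=\Pi_0(\Gamma_1-\Gamma_s)$. For a second option, note that $\|\Pi_0\Gamma_s\|\le w+Ct$ for every $s$. Each group can reach $\Pi_0\Gamma_s=0$ either by erasing or by tilting with $\mu_s=C(w+t)/w_s$. The smaller of these two moves has size $O(\sqrt{w+t})$. Since $\min(t/w,\sqrt{w+t})=O(t^{1/3})$, we get $\theta\ge1/3$.

\paragraph{Upper bounds on $\theta$.} We use instances with $X\in\{+,-\}$ and
\[
\Prob(X=\pm\mid Y=y,S=s)=(1\pm v^s_y)/2,\qquad v^s\in[-1,1]^K .
\]
Let $\bar g_s\pm\zeta_s$ be the law of the prediction in group $s$ given $X=\pm$. Then
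\[
\Gamma_s=\bo\bar g_s^\top+v^s\zeta_s^\top,\qquad|\zeta_s(k)|\le\bar g_s(k),\qquad\zeta_s\perp\bo .
\]
For labels $j\ne j'$, let $g^\circ$ predict $j$ at $+$ and $j'$ at $-$. It has $\zeta_s=\zeta^\circ:=(e_j-e_{j'})/2$.

\emph{Cases (iii) and (iv).} In case (iii), take $A\in\cL_0\setminus\{0\}$ and a nonconstant $v$ with $A^\top v=0$ and $\|v\|_\infty\le1/4$. The columns of $A$ are not all equal, because $A\bo=0$. There are $j,j'$ with $v_j>v_{j'}$ and $b:=A(e_j-e_{j'})\ne0$. Indeed, take two labels with different values of $v$. If their columns coincide, any label with a different column differs in $v$ from one of them. In case (iv), take any $A\in\cL\setminus\{0\}$, any $j,j'$ with $b:=A(e_j-e_{j'})\neq0$, and $v=(e_j-e_{j'})/4$.

Let $S$ be uniform and independent of $Y$. Give the labels $j,j'$ probability $2/(K+2)$ each, and the other labels $1/(K+2)$ each. Put $v^s=v+ub\one_{\{s=1\}}$. In both cases,
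\[
\ip{A}{\Gamma_1-\Gamma_2}=u\ip{A^\top b}{\zeta_1}.
\]
In (iii) this follows from $A^\top\bo=A^\top v=0$. In (iv) it holds because all groups use the same kernel.

Since $\ip{A^\top b}{\zeta^\circ}=\|b\|^2/2$, exact fairness forces $\|\zeta_1-\zeta^\circ\|\ge c$ for every $u>0$. At $u=0$, the label chosen by $g^\circ$ is the unique most likely label at each $(x,s)$. Risks vary by $O(u)$ with $u$, so every exactly fair classifier has risk at least $\cR(g^\circ)+c'-O(u)$. As $\cU(g^\circ)=O(u)$, we conclude that $\theta=0$.

\emph{Case (ii).} Let $\pi$ be uniform and fix $j\ne j'$. For a nonzero $v\perp\bo$ with $\|v\|_\infty\le1$, to be chosen below, define in every group
\[
\ell(y,j)=\frac{1-v_y}4,\qquad\ell(y,j')=\frac{1+v_y}4,\qquad\ell(y,k)=1\ \text{ for }k\ne j,j' .
\]
Let $\alpha_s=\sum_{k\ne j,j'}\bar g_s(k)$, $x_s=\zeta_s(j)-\zeta_s(j')\in[-1,1]$ and $\chi=\|v\|^2/(4K)$. The rule $g^\circ$ has $\alpha_s=0$ and $x_s=1$. If $v^s$ equals $\lambda_sv$ plus a vector orthogonal to $\bo$ and $v$, then the risk in group $s$ is
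\begin{equation}\label{eq:grouprisk}
\tfrac14+\tfrac34\alpha_s-\chi\lambda_sx_s .
\end{equation}
Also $\|\zeta_s-x_s\zeta^\circ\|_1\le2\alpha_s$. Define $\Lambda:\bo^\perp\to\cL_0$ by $\Lambda y=\Pi_0(y\,\zeta^{\circ\top})$. Then
\begin{equation}\label{eq:proj}
\Pi_0\Gamma_s=x_s\Lambda v^s+O(\alpha_s\|v^s\|).
\end{equation}
Below, $H$ is a large constant, $\kappa_0$ is a small constant, and $w>0$ is small in terms of $H$. The constants $C$ in the next three displays do not depend on $H$ or $\kappa_0$.

\emph{Construction for the exponent $1/2$.} Take $A\in\cL_0\setminus\{0\}$, scaled so that $b=A(e_j-e_{j'})$ has $\|b\|_\infty=1$. Then $b\perp\bo$. Choose $v$ orthogonal to $\bo$ and $b$, which is possible since $K\ge3$. Put $u=Hw^2\le w$, $s_0=1$ and $v^s=wv+ub\one_{\{s=s_0\}}$. Note that $\ip{A}{\Lambda y}=\ip by/2$. If a classifier has unfairness at most $\kappa_0u$, then \eqref{eq:proj} applied to $\ip{A}{\Gamma_1-\Gamma_2}$ gives
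\[
u|x_1|\le C\kappa_0u+Cw(\alpha_1+\alpha_2).
\]

\emph{Construction for the exponent $1/3$.} Here $M\ge3$, $\cL=\cL_0$ and $2\le\dim\cL\le K-2$. The adjoint $A\mapsto A\zeta^\circ$ of $\Lambda$ is injective by nonsingularity. So $\Lambda$ is onto, and it has a nontrivial kernel. Choose $v\in\ker\Lambda$. Choose $b',b\in\bo^\perp$ orthogonal to $\ker\Lambda$, with entries in $[-1,1]$, such that $\Lambda b'$ and $\Lambda b$ are linearly independent. Put $u'=Hw^2$, $u=H^2w^3$ and $s_0=2$, so that $u\le u'\le w$, and let
\[
v^1=u'b',\qquad v^2=u'b'+ub,\qquad v^s=wv+u'b'\quad(s\ge3).
\]
Suppose that a classifier has unfairness at most $\kappa_0u$. Use \eqref{eq:proj} in a basis of $\cL_0$ containing $\Lambda b'$ and $\Lambda b$. Compare groups $1$ and $2$ along $\Lambda b$, and groups $2$ and $3$ along $\Lambda b'$. This gives
\[
u|x_2|\le C\kappa_0u+Cu'(\alpha_1+\alpha_2),\qquad u'|x_3-x_2|\le C\kappa_0u+Cw(\alpha_2+\alpha_3).
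\]

\emph{Conclusion.} In both constructions there is a group $s_1$ with $\lambda_{s_1}=w$, namely $s_1=1$ or $s_1=3$, such that
\[
|x_{s_1}|\le C\kappa_0+\frac{C}{Hw}\sum_s\alpha_s .
\]
Choose $\kappa_0$ and $H$ so that this implies $\chi wx_{s_1}\le\chi w/2+\frac34\sum_s\alpha_s$. Call the instance $Q$. Averaging \eqref{eq:grouprisk} over the groups gives
\begin{equation}\label{eq:gap}
V_Q(\kappa_0u)\ge\cR_Q(g^\circ)+\frac{\chi w}{2M},\qquad\cR_Q(g^\circ)\ge\frac14-\chi w .
\end{equation}
For a kernel $h$ from $\cZ$ to $[K]$, write $D(h)=\sum_{z,k}\pi_zh(k\mid z)\varphi(z,k)$. The only source of disparity for $g^\circ$ is the term $ub\,\zeta^{\circ\top}$ in group $s_0$. Hence
\begin{equation}\label{eq:cancel}
D_Q(g^\circ)=-uD(h),\qquad\text{where }h(j\mid s,y)=1-h(j'\mid s,y)=\tfrac12\big(1-b_y\one_{\{s=s_0\}}\big).
\end{equation}
Therefore $\omega(Cu)\ge\chi w/(2M)$. Since $u\asymp w^2$ in the first construction and $u\asymp w^3$ in the second, we get $\theta\le1/2$ and $\theta\le1/3$ respectively.
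\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:RH}]
The first claim follows from Theorem~\ref{th:algebra}. The map $A\mapsto A^\top\bo$ from $\cL$ to $\bo^\perp$ has kernel $\cL_0$, so $\dim\cL\le K-1+\dim\cL_0$. Equality holds for $\cL=\cL_0\oplus\{\bo q^\top:q\perp\bo\}$. Matrices with zero row and column sums correspond to linear maps of $\bo^\perp$, and rank $K-1$ corresponds to invertibility. Lemma~\ref{le:ALP} completes the proof.
\end{proof}

\section{Proofs of Section~\ref{sec:stat}}\label{app:stat}

Let $B\ge1$ bound the absolute values of the coordinates of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{th:fair}]
If $f$ is the loss or a coordinate of $\varphi$, then $f(Z,h(X,O))=\sum_{z,k}f(z,k)\one_{\{Z=z,\,h(X,O)=k\}}$. By Lemma~\ref{le:VC}, with probability at least $1-\beta/2$, the empirical risks and disparities on $\mathcal D_n$ are within $\Delta_n$ of the true ones, uniformly over $\mathrm{conv}(\cH)$.

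For $h\in\cH(\hat p)$, the set $\{h=k\}$ is a Boolean combination of at most $K^2$ half-spaces in $\hat p$ and of the sets $\{O=o\}$. So $\cH(\hat p)$ has bounded dimension, and the same statement holds on $\mathcal D'_N$ with $\Delta'_N$. It also holds on $\mathcal D'_N$ for the classifiers derived from $\tilde g$. Indeed, their risks and disparities are bounded linear combinations of the $MK^2$ numbers $\E[\one_{\{Z=z\}}\tilde g(k\mid X,O)]$, to which Hoeffding's inequality applies given $\mathcal D_n$.

On these events, every classifier that is feasible on $\mathcal D'_N$ has unfairness at most $\varepsilon+2\Delta'_N$. The uniform guess has unfairness zero.
\end{proof}

The next two proofs take place on the same events.

\begin{proof}[Proof of Theorem~\ref{th:post}(a)]
Let $\Phi=(\ell,\varphi)$ and $F(g)=(\cR_P(g),D_P(g))$, and define
\[
\hat F(g)=\E\sum_{z,k}\hat p_z(X,O)\,g(k\mid X,O)\,\Phi(z,k).
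\]
Then $\|\hat F(g)-F(g)\|_\infty\le B\delta$ for every $g$. For $\lambda\in\mathbb R^{m+1}$, the rule $\arg\min_k\sum_z\hat p_z\ip{\lambda}{\Phi(z,k)}$ minimizes $\ip{\lambda}{\hat F(\cdot)}$ over all classifiers, and it belongs to $\cH(\hat p)$. By separation, every $\hat F(g)$ lies in the closed convex hull of $\hat F(\cH(\hat p))$.

Let $\cU_P(g)\le\varepsilon$. There is then $g'\in\mathrm{conv}(\cH(\hat p))$ with $\|F(g')-F(g)\|_\infty\le3B\delta$. It is feasible when the procedure is run with $\varepsilon+3B\delta$, which gives the second claim.

By Theorem~\ref{th:exp}(a), some $T\circ g'$ has unfairness at most $\varepsilon$ and risk at most $\cR_P(g)+C\Psi_\varepsilon(\delta)$. The kernel $T$ is a mixture of deterministic relabelings, so $T\circ g'\in\mathrm{conv}(\cH(\hat p))$. This classifier is feasible, whence $\cR_P(\hat g_{\rm post})\le\cR_P(g)+C\Psi_\varepsilon(\delta)+2\Delta'_N$. Take the infimum over $g$.
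\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}(a)]
The first step gives $\cU_P(\tilde g)\le\varepsilon+2\Delta_n$ and $\cR_P(\tilde g)\le V_{P,\cH}(\varepsilon)+\min(1,2\Delta_n)$. Apply Theorem~\ref{th:exp}(a) to $\tilde g$ with $t=2\Delta_n$. The resulting derived classifier is feasible in the second step, and the risk bound follows.

Now take $\varepsilon=0$ and $\beta=1/4$. If $\eta^{1/\theta}\ge\gamma$, use $\hat g_\cH$ with $\Delta_n\le c\eta^{1/\theta}$ and $\Delta'_N\le\gamma/4$. Otherwise use $\tilde g$ with $\Delta_n\le\gamma/2$.
\end{proof}

All the lower bounds rest on the next lemma. It adds to an instance many weakly informative feature values. The optimal classifier uses them to cancel a disparity $t$, but a learner cannot estimate them well enough to do the same.

\begin{lem}\label{le:hide}
Let $\varepsilon\ge0$, $t,r>0$ and $\rho,\kappa\in(0,1]$ satisfy $4Kt\le r\rho$. Let $Q$ be an instance on at most $K$ points, and let $g^*$ satisfy $\cU_Q(g^*)\le\varepsilon+t$. Let $\cA\subset[K]$ be such that the uniform guess on $\cA$ has zero disparity, and denote its risk by $\cR_\cA$. Suppose that a kernel $h$ from $\cZ$ to $\cA$ satisfies
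\[
D(h)=-\frac{r}{\varepsilon+t}\,D_Q(g^*).
\]
There are $d_0,c_2>0$, depending only on the problem, $r$ and $\kappa$, such that for each $d\ge d_0$ some finite family of instances $(P_\sigma)$ on at most $K(d+1)$ points has the following properties.
\begin{enumerate}
\item[(a)] The law of $(X,O)$ does not depend on $\sigma$, and a single function $\bar p$ satisfies $\|\bar p-p_\sigma\|\le4t/r$ for all $\sigma$.
\item[(b)] $V_{P_\sigma}(\varepsilon)\le(1-\rho)\cR_Q(g^*)+\rho\cR_\cA+t/r$ for all $\sigma$.
\item[(c)] For every learner $\hat g$ using $n\le c_2d\rho/t^2$ observations, there is $\sigma$ such that, with probability at least $3/4$,
\[
\cU_{P_\sigma}(\hat g)>\varepsilon+\kappa t\qquad\text{or}\qquad\cR_{P_\sigma}(\hat g)\ge V_Q(\varepsilon+2\kappa t)-4t/r .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $K'=|\cA|$ and identify $\cA$ with the cyclic group $\mathbb Z_{K'}$. For $k\in\cA$, put
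\[
\bar h(k\mid o)=\E[h(k\mid Z)\mid O=o],\qquad f(z,k)=K'\big(h(k\mid z)-\bar h(k\mid o(z))\big),\qquad a=\frac{2(1-\rho)t}{r\rho}.
\]
Then $a\le1/(2K)$ and $\rho a\le2t/r$. Moreover,
\begin{equation}\label{eq:f}
|f|\le K,\qquad\sum_kf(z,k)=0,\qquad\frac1{K'}\sum_k|f(z,k)|\le2,\qquad\E[f(Z,k)\mid O]=0 .
\end{equation}
Add the cells $(i,j)\in[d]\times\cA$ to the feature space of $Q$. For $\sigma\in\cA^d$, let $P_\sigma=(1-\rho)Q$ on the original points, and let
\[
P_\sigma\big(X=(i,j),Z=z\big)=\frac{\rho\,\pi_z}{dK'}\big(1+af(z,\sigma_i+j)\big).
\]
Let $\bar P$ be the same law with $a=0$, and let $\bar p$ be its conditional law of $Z$.

(a) By \eqref{eq:f}, each $P_\sigma$ is an instance and has the same law of $(X,O)$ as $\bar P$. Hence $\|\bar p-p_\sigma\|=\|P_\sigma-\bar P\|_1\le2\rho a\le4t/r$.

(b) Use $g^*$ on the original points. On the cell $(i,j)$, predict $\sigma_i+j$ with probability $1/2$. Otherwise draw $k\in\cA$ with probability $(1-a)/K'+a\bar h(k\mid o)$.

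Condition on $Z=z$ and on $X$ being a new cell. The label $\sigma_i+j$ equals $k$ with probability $1/K'+a(h(k\mid z)-\bar h(k\mid o(z)))$. The prediction therefore equals $k$ with probability
\[
\frac{1-a/2}{K'}+\frac a2\,h(k\mid z).
\]
So the disparity of this classifier is
\[
(1-\rho)D_Q(g^*)+\frac{\rho a}2D(h)=(1-\rho)\frac{\varepsilon}{\varepsilon+t}D_Q(g^*),
\]
which has norm at most $\varepsilon$. Its risk is at most $(1-\rho)\cR_Q(g^*)+\rho\cR_\cA+\rho a/2$.

(c) For any classifier $g$,
\begin{equation}\label{eq:leak}
D_{P_\sigma}(g)-D_{\bar P}(g)=\frac{\rho a}{d}\sum_{i=1}^d\xi_i(\sigma_i),
\end{equation}
where
\[
\xi_i(l)=\frac1{K'}\sum_{j,z,k}\pi_zf(z,l+j)\,g\big(k\mid(i,j),o(z)\big)\,\varphi(z,k).
\]
By \eqref{eq:f}, $\|\xi_i(l)\|_\infty\le2B$ and $\sum_l\xi_i(l)=0$.

Draw $\sigma$ uniformly and take $g=\hat g$. The likelihood of each observation involves at most one $\sigma_i$. Given the sample and the random seed of the learner, the $\sigma_i$ are therefore independent, with posterior laws $\nu_i$, and the functions $\xi_i$ are fixed. Let $\nu_0$ be the uniform law on $\cA$. Bounding the conditional mean and the conditional variance separately gives
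\[
\E\Big\|\frac1d\sum_i\xi_i(\sigma_i)\Big\|_\infty\le\frac{2B}d\sum_i\E\|\nu_i-\nu_0\|_1+2B\sqrt{\frac md}.
\]
The sum $\sum_i\E\,\mathrm{KL}(\nu_i\|\nu_0)$ is the mutual information between $\sigma$ and the sample. It is at most
\[
n\max_\sigma\mathrm{KL}(P_\sigma\|\bar P)\le n\max_\sigma\chi^2(P_\sigma\|\bar P)\le2Kn\rho a^2\le\frac{8Knt^2}{r^2\rho}.
\]
By \eqref{eq:leak} and the inequalities of Pinsker and Jensen,
\[
\E\|D_{P_\sigma}(\hat g)-D_{\bar P}(\hat g)\|_\infty\le\frac{4Bt}r\left(\sqrt{\frac{16Knt^2}{r^2\rho d}}+\sqrt{\frac md}\right).
\]
The right side is at most $\kappa t/4$ if $c_2$ is small and $d_0$ is large. By Markov's inequality, there is $\sigma$ for which $\|D_{P_\sigma}(\hat g)-D_{\bar P}(\hat g)\|_\infty\le\kappa t$ with probability at least $3/4$.

On this event, $\cU_{P_\sigma}(\hat g)\le\varepsilon+\kappa t$ implies $\cR_{\bar P}(\hat g)\ge V_{\bar P}(\varepsilon+2\kappa t)$. One obtains $\bar P$ from $Q$ by replacing $X$, with probability $\rho$, by an independent uniform cell. Every classifier for $\bar P$ can thus be simulated under $Q$, and $V_{\bar P}\ge V_Q$. Finally, $|\cR_{P_\sigma}(\hat g)-\cR_{\bar P}(\hat g)|\le\|P_\sigma-\bar P\|_1\le4t/r$.
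\end{proof}

\begin{lem}\label{le:general}
Let $\theta<1$, $t>0$, $\varepsilon+t\le c$ and $d\ge d_0$. There is a family as in Lemma~\ref{le:hide}, with a constant $r\le1$ and $\rho=c_1\Psi_\varepsilon(t)/3$, that has the following property. For every learner using $n\le c\,d\,\Psi_\varepsilon(t)/t^2$ observations, there is $\sigma$ such that, with probability at least $3/4$,
\[
\cU_{P_\sigma}(\hat g)>\varepsilon+t/4\qquad\text{or}\qquad\cR_{P_\sigma}(\hat g)-V_{P_\sigma}(\varepsilon)\ge c_1\Psi_\varepsilon(t)/3 .
\]
\end{lem}

\begin{proof}
Take $Q$ from Theorem~\ref{th:exp}(b), and let $g^*$ attain $V_Q(\varepsilon+t)$. Set $\cA=[K]$ and $\kappa=1/4$.

Let $\mathcal K$ be the set of all $D(h)$, where $h$ ranges over the kernels from $\cZ$ to $[K]$. The uniform kernel lies in the relative interior of the set of kernels, and its image is $0$. So $0$ lies in the relative interior of $\mathcal K$. Hence there is $r\in(0,1]$ such that $\mathcal K$ contains every vector of its linear span with sup-norm at most $r$. Since $D_Q(g^*)\in\mathcal K$, the kernel required by Lemma~\ref{le:hide} exists.

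The ratio $t/\Psi_\varepsilon(t)=(\varepsilon+t)^{1-\theta}$ is small, so $4Kt\le r\rho$ and $5t/r\le\rho$. In the second alternative of Lemma~\ref{le:hide}(c), the excess risk is at least
\[
V_Q(\varepsilon+t/2)-V_Q(\varepsilon+t)-\rho-5t/r\ge3\rho-2\rho=\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:post}(b)]
Apply Lemma~\ref{le:general} with $t=r\delta/4$ and with $d$ large in terms of $N$. Let $\hat p=\bar p$, and let $\mu$ be the common law of $(X,O)$. Then $\|\hat p-p_\sigma\|\le\delta$ and $\Psi_\varepsilon(t)\ge(r/4)\Psi_\varepsilon(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}(b)]
Let $\cH$ consist of all deterministic classifiers on at most $K(d'+1)$ points, where $d'=\lfloor d/(KM)\rfloor-1$. It has dimension at most $d$, and $V_{P,\cH}=V_P$. We use the lemmas with $d'\asymp d$ in place of $d$.

If $\theta=0$, then $\Psi_0\equiv1$. Lemma~\ref{le:general} with $\varepsilon=0$ and $t=4\gamma$ gives the claim.

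For the problems of Theorem~\ref{th:algebra}(ii), take $Q$, $g^*=g^\circ$ and $h$ from \eqref{eq:gap} and \eqref{eq:cancel}. Apply Lemma~\ref{le:hide} with
\[
\varepsilon=0,\quad\cA=\{j,j'\},\quad r=\max(1,\|D(h)\|_\infty),\quad t=ru,\quad\kappa=\frac{\kappa_0}{2r},\quad\rho=\frac1{4M}.
\]
Here $\cR_\cA=1/4$, so $V_{P_\sigma}(0)\le\cR_Q(g^\circ)+\chi w/(4M)+u$. Consider a learner with $n\le cd/t^2$ observations. On some $P_\sigma$, with probability at least $3/4$, its unfairness exceeds $\kappa t$ or its excess risk is at least $\chi w/(4M)-5u$. For small $w$ the latter quantity is at least $ct^\theta$. Choose $w$ so that $t=C(\gamma+\eta^{1/\theta})$ with $C$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:lip}]
Extend each $p_z(\cdot,o)$ to an $L$-Lipschitz function on $\mathbb R^{d_X}$. On half of the sample, estimate it by a histogram with cubes of side of order $\delta_n$, separately for each value of $O$. The mean squared error is $O(\delta_n^2)$ for every law of $X$ on the cube~\cite[Theorem~4.3]{GKKW}. Thus $\|\hat p-p\|\le C\delta_n$ with probability at least $7/8$. Theorems~\ref{th:fair} and~\ref{th:post}(a), applied to the other half with $\beta=1/16$, give (a) and (b).

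For (c), use Lemma~\ref{le:general} with $\varepsilon=0$, $t=c'\delta_n$ and $d=\lceil t^{-d_X}\rceil$. The condition $n\le cd/t^2$ holds if $c'$ is small. Place the $dK$ new cells in $[0,1/2]^{d_X}$ at mutual distances at least $ct$. Place the $K$ original points in $\{x:x_1\ge3/4\}$ at mutual distances at least $1/(4K)$. Since $\rho$ is constant, the conditional probabilities at any two new cells differ by at most $2Ka=O(t)$. They are therefore Lipschitz on the support, with a constant that does not depend on $n$.
\end{proof}

\end{document}
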